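\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Dn}{\mathfrak{D}_n}
\newcommand{\Xn}{\mathfrak{X}_n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bm}{\mathbf{m}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}

\begin{document}

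\title{\bf Genus-One Correlation Functions without $C_2$-Cofiniteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be any finitely strongly generated vertex operator algebra of positive
energy. We prove that $q$-traces of products of logarithmic intertwining
operators converge on the whole expected domain, provided that the inserted
modules are $C_1$-cofinite and the other modules are finitely generated. They
extend to multivalued analytic functions on the configuration spaces of all
tori, and every branch is again a $q$-trace. We do not assume that $V$ is
$C_2$-cofinite or quasi-lisse. In place of a differential equation in $q$, the
proof uses a subexponential bound for the eigenvalues of the operators being
traced. Examples show that none of the three finiteness hypotheses can be
dropped. The same statement for pseudotraces is false, but we prove that
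pseudotraces converge when $V$ is quasi-lisse and when they come from
holomorphic families of modules.
\end{abstract}

\section{Introduction}

A genus-one correlation function of a vertex operator algebra $V$ starts as a
formal series, the $q$-trace of a product of intertwining operators. Its modular
properties can be discussed only once the series is known to converge. Zhu
\cite{Z} proved convergence for products of vertex operators, by deriving
differential equations in $q$ from the condition now called $C_2$-cofiniteness.
Huang \cite{H2} treated products of intertwining operators under the same
condition. For modules on which $L(0)$ is not semisimple, Miyamoto \cite{Miy1}
introduced pseudotraces. Fiordalisi \cite{F} then proved that, for
$C_2$-cofinite $V$, pseudotraces of products of logarithmic intertwining
operators converge, extend to multivalued analytic functions, and satisfy
differential equations whose space of solutions is modular invariant. Huang
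\cite{H3} showed that the span of these functions is itself modular invariant,
and Gui and Zhang \cite{GZ} proved convergence in higher genus.

The finiteness condition has since been weakened. Arakawa and Kawasetsu
\cite{AK} showed that Zhu's method applies to the characters of quasi-lisse
algebras, those whose associated variety has finitely many symplectic leaves;
see \cite{AEL} and \cite{SYZ} for recent developments. The result closest to
ours is due to Hao Li \cite{HLi}. Assuming duality properties for intertwining
operators, he proved convergence and analytic extension of $n$-point $q$-traces
when a certain zeroth Poisson homology space is finite dimensional, as happens
for quasi-lisse $V$.

These results rest on differential equations in $q$ that do not depend on the
module being traced. Such an equation for the characters allows only finitely
many lowest weights. It therefore cannot exist for the Heisenberg algebra, the
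universal Virasoro, affine and principal $\mathcal W$-algebras, or the singlet
algebras. In genus zero, on the other hand, $C_1$-cofiniteness of the modules is
enough for convergence \cite{H1}.

In this paper we show that the convergence of $q$-traces in genus one also needs
only conditions of $C_1$ type. Our theorem applies to all the algebras just
listed, for all values of the parameters for which they have a conformal vector.
To our knowledge it is new even for the series $\tr_M o(v)q^{L(0)}$ with
$v\in V$.

\subsection{Summary of results}

Throughout, $V$ is a finitely strongly generated vertex operator algebra of
central charge $c$, with $V_{(n)}=0$ for $n<0$ and $V_{(0)}=\C\one$. ``Module''
means grading-restricted generalized $V$-module. We write $q_z=e^{2\pi\ii z}$,
with $\log q_z=2\pi\ii z$. As in \cite{H2,F}, $\U(x)=x^{L(0)}\U(1)$, where
$\U(1)$ is the operator implementing the change of coordinate
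$y\mapsto e^{2\pi\ii y}-1$. Given logarithmic intertwining operators $\Y_i$ of
type $\binom{M_{i-1}}{W_i\,M_i}$ for $1\le i\le n$, with $M_0=M_n$, and vectors
$w_i\in W_i$, put
\begin{equation}\label{F}
 F(w_1,\ldots,w_n;z;\tau)=\tr_{M_0}\Y_1(\U(q_{z_1})w_1,q_{z_1})\cdots
 \Y_n(\U(q_{z_n})w_n,q_{z_n})\,q_\tau^{L(0)-\frac{c}{24}} .
\end{equation}
We consider the domains
\begin{align*}
 \Dn&=\{(z,\tau)\in\C^{n+1}\mid \Im z_1<\cdots<\Im z_n<\Im z_1+\Im\tau\},\\
 \Xn&=\{(z,\tau)\in\C^{n+1}\mid \Im\tau>0,\ z_i-z_j\notin\Z+\Z\tau
 \text{ for }i\ne j\}.
\end{align*}
The first contains the region $1>|q_{z_1}|>\cdots>|q_{z_n}|>|q_\tau|>0$.

\begin{thm}\label{main}
Suppose that $W_1,\ldots,W_n$ are $C_1$-cofinite and that $M_1,\ldots,M_n$ are
finitely generated.
\begin{enumerate}
\item[(i)] The series \eqref{F} converges absolutely and locally uniformly
on $\Dn$.
\item[(ii)] Its sum can be continued analytically along every path in $\Xn$.
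Wherever the $\Im z_i$ are distinct modulo $\Im\tau$, each branch is again a
series of the same kind, after the insertions are permuted and the $z_i$ are
translated by integer multiples of $\tau$.
\end{enumerate}
\end{thm}

Section \ref{s1} is about genus zero. In Sections \ref{s-words} and
\ref{s-products} we bound products of $k$ intertwining operators, keeping track
of the dependence on $k$. In Section \ref{s-duality} we prove the commutativity
property needed for part (ii).

In Section \ref{s-conv} we prove (i). A coefficient of total degree $N$ in
\eqref{F} is the trace of an operator $X$ on a space of dimension
$e^{O(\sqrt N)}$. Our bound for $\|X\|$ is $e^{O(N\log N)}$, which is too weak.
But a power $X^p$ is a coefficient of a genus-zero product of $pn$ intertwining
operators, and it satisfies the same bound as long as $p$ is at most a small
power of $N$. Taking $p$-th roots bounds the eigenvalues of $X$ by
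$e^{O(N^\theta)}$ with $\theta<1$. In Section \ref{s-ext} we show that this rate
of growth allows the series to be continued across the walls
$\Im z_i=\Im z_j$, which gives (ii).

In Section \ref{s-mod} we show that these functions solve a modular invariant
system of equations. Combining the methods of \cite{F} and \cite{HLi}, we also
extend the convergence and modular invariance theorems of \cite{F}, for all
pseudotraces, to quasi-lisse $V$. For general $V$, Theorem \ref{main} does not
extend to all pseudotraces. In Section \ref{s-pseudo} we prove convergence for
those that come from holomorphic families, and construct one, on a
$C_1$-cofinite module, whose radius of convergence is zero. We do not know
whether this can happen on a module of finite length. In Section \ref{s-sharp}
we show that the hypotheses on $V$, on the $W_i$ and on the $M_i$ are all
needed.

\section{Estimates for logarithmic intertwining operators}\label{s1}

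\subsection{Modules and intertwining maps}

In this section we fix notation; for background see \cite{LL,HLZ,F}. We write
$Y(v,x)=\sum_jv_jx^{-j-1}$. Fix a finite set $S$ of homogeneous vectors of
positive weight such that $V$ is spanned by the vectors
$v=a^1_{-m_1}\cdots a^s_{-m_s}\one$ with $a^i\in S$ and $m_i\ge1$. Put
$\Delta_a=\wt a$ and $D=\max_{a\in S}\Delta_a$. The modes of such a vector are
\begin{equation}\label{normal}
 v_l=\sum_{\sum_i(j_i+m_i)=l+1}\ \prod_{i=1}^s\binom{-j_i-1}{m_i-1}\,
 {:}a^1_{j_1}\cdots a^s_{j_s}{:}\,,
\end{equation}
where normal ordering rearranges the factors so that those of negative index
stand on the left.

A finitely generated module $M$ has a grading $M=\bigoplus_{m\in\N}M(m)$ by
finite-dimensional subspaces such that $v_jM(m)\subset M(m+\wt v-j-1)$. We fix
such a grading and call $m$ the \emph{level}. Let $\overline M=\prod_mM(m)$, let
$\pi_m$ be the projection to $M(m)$, and let $\dd$ act on $M(m)$ as $m$. Then
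$H=L(0)-\dd$ is a module endomorphism. Since $M$ is finitely generated, $H$ is
annihilated by a nonzero polynomial. Hence
\begin{equation}\label{zetaH}
 \zeta^{L(0)}=\sum_j c_j(\log\zeta)\,\zeta^{\dd}H^j,
\end{equation}
where the sum is finite and the $c_j$ are entire functions.

A module $W$ is \emph{$C_1$-cofinite} if the span $C_1(W)$ of the vectors
$v_{-1}w$ with $\wt v>0$ has finite codimension. Such a module is finitely
generated. By \eqref{normal},
\begin{equation}\label{C1}
 C_1(W)\subset\sum_{a\in S,\ j<0}a_jW .
\end{equation}

For a rational function $f(t)$ and $p\in\C\cup\{\infty\}$, put
$v(f)_p=\sum_jf_jv_j$, where $\sum_jf_j(t-p)^j$ is the Laurent expansion of $f$
at $p$ (or $\sum_jf_jt^j$, if $p=\infty$). An \emph{intertwining map} of type
$\binom{M_0}{W\,M_1}$ is a family of linear maps $I(w):M_1\to\overline{M_0}$,
linear in $w\in W$, satisfying the Jacobi identity
\begin{equation}\label{jacobi}
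 v(f)_\infty I(w)=I(v(f)_1w)+I(w)v(f)_0
 \qquad (v\in V,\ f\in\C[t^{\pm1},(t-1)^{-1}]).
\end{equation}
Intertwining maps correspond bijectively to logarithmic intertwining operators
\cite[Part III]{HLZ}, by
\begin{equation}\label{YI}
 I(w)=\Y(w,1),\qquad \Y(x^{L(0)}w,x)=x^{L(0)}I(w)x^{-L(0)} .
\end{equation}
For $f=t^j$ and $f=(t-1)^{-m}$, the identity \eqref{jacobi} reads
\begin{gather}
 v_jI(w)-I(w)v_j=\sum_{l\ge0}\binom jl I(v_lw),\label{comm}\\
 I(v_{-m}w)=\sum_{j\le-m}\binom{-j-1}{m-1}v_jI(w)
 +\sum_{j\ge0}\binom{-j-1}{m-1}I(w)v_j .\label{assoc}
\end{gather}

\subsection{Reduced words}\label{s-words}

In this section we make the usual spanning set arguments \cite{KL} quantitative,
using a version of the filtration in \cite{Li3}. Modules will play two roles. An
\emph{inserted} module $W$ is $C_1$-cofinite, and an \emph{intermediate} module
$M$ is finitely generated. A module that plays both roles is treated as two
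different modules.

For $a\in S$, the mode $a_j$ changes the level by $\nu(a_j)=\Delta_a-j-1$. On an
inserted module we call $a_j$ a \emph{creation mode} if $j<0$. On an
intermediate module we call it a creation mode if $\nu(a_j)\ge1$. In both cases
creation modes raise the level, and all other modes have $j\ge0$.

Choose $b$ such that the levels $\le b$ span $W$ modulo $C_1(W)$, respectively
generate $M$. Let $E$ be a union of bases of these levels. A \emph{word} is an
expression $u=a^1_{j_1}\cdots a^s_{j_s}e$ with $a^i\in S$ and $e\in E$. We use
the same symbol for the vector that it represents; these vectors span the
module. The level $\ell(u)$ and the \emph{degree} of the word are
\[
 \ell(u)=\ell(e)+\sum_i\nu(a^i_{j_i}),\qquad
 \deg u=\deg e+\sum_i\Delta_{a^i},
\]
where $\deg e=\ell(e)$ in an inserted module and $\deg e=0$ in an intermediate
one. A word with a right subword of negative level is zero, and we always
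discard such words. The \emph{height} $\hgt u$ is the largest level of a right
subword. A word is \emph{reduced} if all its modes are creation modes.

If $a_j$ is not a creation mode and $e\in E$, then $a_je$ is a linear
combination of reduced words of the same level and of smaller degree. In an
intermediate module this holds because $a_je$ lies in the span of $E$. An
inserted module is spanned by reduced words, by \eqref{C1} and induction on the
level. These satisfy $\deg u\le\ell(u)$, while $\ell(a_je)<\deg(a_je)$. We fix
these finitely many linear relations.

\begin{lemma}\label{straighten}
There is a constant $C_1$ with the following property. Let $L\ge2$ and
$\lambda\ge L^{C_1}$. Let $u$ be a word that is not reduced, with
$\hgt u+2D\deg u\le L$. Then $u=\sum c_\alpha u_\alpha$, where the $u_\alpha$
are reduced words of the same level and smaller degree, and
\[
 \sum|c_\alpha|\lambda^{\deg u_\alpha}\le L^{C_1}\lambda^{\deg u-1}.
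\]
\end{lemma}

\begin{proof}
It suffices to write $u$ as a combination of words $u'$ of the same level, with
$\deg u'<\deg u$ and $\hgt u'\le\hgt u+2D$, such that the absolute values of the
coefficients have sum at most $L^{C_1}$. Indeed, we then have
$\hgt u'+2D\deg u'\le L$. By induction on the degree, each $u'$ is a combination
of reduced words whose weighted sum is at most $\lambda^{\deg u'}$.

Write $u=Aa_jBe$, where $a_j$ is the rightmost mode that is not a creation mode,
and commute $a_j$ through $B$. In the term $AB\,a_je$ we use the fixed relation
for $a_je$. This lowers the degree, and it does not increase the height because
the modes in $B$ raise the level.

There are at most $L$ other terms, each of the form $AB'[a_j,a'_i]B''e$, where
\[
 [a_j,a'_i]=\sum_{0\le l<2D}\binom jl(a_la')_{i+j-l}.
\]
Each $a_la'$ has weight less than $\Delta_a+\Delta_{a'}$. Fix an expression for
it in terms of $S$ and apply \eqref{normal}. The resulting words have smaller
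degree than $u$. The levels just before and just after the commutator are at
most $\hgt u$. Inside a normally ordered product, the modes of nonnegative index
act first and raise the level by less than $2D$, and each remaining mode raises
the level. So the height is at most $\hgt u+2D$. All levels that occur lie in
$[0,L]$, so all indices are at most $L+D$ in absolute value. Each normally
ordered product has fewer than $2D$ factors. Thus the number of terms and their
coefficients are bounded by a fixed power of $L$.
\end{proof}

In particular, reduced words span the module. On an intermediate module we
define a norm by
\[
 \|u\|=\inf\Big\{\sum|c_\alpha|\ \Big|\ u=\sum c_\alpha u_\alpha,\
 u_\alpha\text{ reduced words}\Big\}.
\]
It is a norm, and the infimum is attained, because each level contains only
finitely many reduced words. Creation modes do not increase the norm.

\begin{lemma}\label{dimension}
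If $M$ is finitely generated, then $\dim M(m)\le e^{C(1+\sqrt m)}$ for some $C$.
\end{lemma}

\begin{proof}
Interchanging two adjacent modes changes a reduced word by words of smaller
degree, hence by reduced words of smaller degree. So $M$ is spanned by the
reduced words whose modes appear in a fixed order. For $\delta>0$ this gives
\[
 e^{-\delta m}\dim M(m)\le|E|\prod_{\nu\ge1}(1-e^{-\delta\nu})^{-|S|}
 \le|E|\,e^{\pi^2|S|/6\delta}.
\]
Take $\delta=(1+m)^{-1/2}$.
\end{proof}

The \emph{size} of a reduced word is $\sigma(u)=\ell(u)+2D\deg u$. Note that
$\sigma(u)\le(1+2D^2)\ell(u)$.

\begin{lemma}\label{size}
There is a constant $C_2$ with the following property. Let $L\ge2$ and
$\Lambda\ge L^{C_2}$. Let $u$ be a reduced word with $\sigma(u)\le L$, and
suppose that $a_l$ is not a creation mode. Put
$\sigma'=\sigma(u)+2D\Delta_a-l-1$. Then $a_lu=\sum c_\alpha u_\alpha$ with
$u_\alpha$ reduced, $\sigma(u_\alpha)\le\sigma'$, and
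$\sum|c_\alpha|\Lambda^{\sigma(u_\alpha)}\le L^{C_2}\Lambda^{\sigma'}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{straighten} to $a_lu$, with $L+D+2D^2$ in place of $L$ and with
$\lambda=\Lambda^{2D}$. Then use
$\ell(a_lu)+2D(\deg(a_lu)-1)=\sigma'+\Delta_a-2D\le\sigma'$.
\end{proof}

\subsection{Products of intertwining maps}\label{s-products}

In this section we bound products of arbitrarily many intertwining maps taken
from a fixed finite set $\I$. Each $I\in\I$ has type $\binom{M_0}{W\,M_1}$ for
some inserted module $W$ and intermediate modules $M_0,M_1$. We assume that
$H\circ I$ is a linear combination of elements of $\I$ of the same type as $I$.
This can be arranged by adjoining finitely many maps $H^j\circ I$. The letter
$C$ denotes constants that depend only on $V$, the modules and $\I$. They do not
depend on the parameters $k,\delta,L,\Lambda,\Omega$ below.

A \emph{chain of length $k$} is a sequence $I_1,\ldots,I_k\in\I$ with $I_i$ of
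type $\binom{M_{i-1}}{W_i\,M_i}$. For a tuple $\bw=(w_1,\ldots,w_k,u)$ with
$w_i\in W_i$ and $u\in M_k$, put
\begin{equation}\label{Psi}
 \Psi(\bw)=\zeta_0^{\dd}I_1(w_1)\zeta_1^{\dd}I_2(w_2)\cdots
 I_k(w_k)\zeta_k^{\dd}u
 =\sum_{\bm\in\N^{k+1}}\Psi_{\bm}(\bw)\zeta^{\bm}
 \in M_0[[\zeta_0,\ldots,\zeta_k]].
\end{equation}
The tuple is \emph{reduced} if its entries are reduced words, and then
$\sigma(\bw)$ is the sum of their sizes. It is \emph{basic} if its entries lie
in the sets $E$.

Let $0<\delta\le1$, and let $\Omega$ be either $\N^{k+1}$ or a finite box
$\{0,\ldots,R\}^{k+1}$. With $|\bm|=\sum m_i$, put
\[
 \|\Psi\|_\Omega=\sup_{\bm\in\Omega}e^{-\delta|\bm|}\|\Psi_{\bm}\|.
\]
Then $\|\zeta^{\bm}\Psi\|_\Omega\le e^{-\delta|\bm|}\|\Psi\|_\Omega$ for
$\bm\in\N^{k+1}$. The next proposition is a quantitative form of the reduction
to finitely many vectors in \cite{N,H1}.

\begin{prop}\label{reduction}
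There is a constant $C_3$ with the following property. Fix a chain of length
$k$, and let $L\ge\max(2,k,1/\delta)$ and $\Lambda\ge L^{C_3}$. If
\begin{equation}\label{Bbound}
 \|\Psi(\bw)\|_\Omega\le B\Lambda^{\sigma(\bw)}
\end{equation}
holds for all basic tuples, then it holds for all reduced tuples with
$\sigma(\bw)\le L$.
\end{prop}

\begin{proof}
We use induction on $\sigma(\bw)$, and we may assume that
$\Lambda\ge\max(4L,L^{C_2})$. If $\bw$ is not basic, it is obtained from a
reduced tuple $\bv$ by applying a creation mode of some $a\in S$ to one entry.
Put $s=\sigma(\bv)+2D\Delta_a$, so that $s<\sigma(\bw)$. Write $a_l^{(i)}\bv$
for the result of applying $a_l$ to the $i$-th entry of $\bv$. By induction and
Lemma \ref{size},
\begin{equation}\label{ind}
 \|\Psi(\bv)\|_\Omega\le B\Lambda^{s-1},\qquad
 \|\Psi(a_l^{(i)}\bv)\|_\Omega\le BL^{C_2}\Lambda^{s-1-l}
\end{equation}
whenever $a_l$ is not a creation mode for the $i$-th entry.

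Let $\Psi^{[j]}$ denote a series obtained by inserting $a_j$ between two
consecutive factors of the product $\Psi(\bv)$, and put $\nu=\nu(a_j)$. We move
$a_j$ to the far left if $\nu\ge1$, and to the far right if $\nu\le0$. In either
case, crossing $\zeta_i^{\dd}$ produces the factor $\zeta_i^{|\nu|}$. By
\eqref{comm}, crossing $I_i$ produces an extra term
$\pm\sum_l\binom jl\Psi(a_l^{(i)}\bv)$, multiplied by the monomial accumulated
so far. At the end we are left with a monomial times $a_j\Psi(\bv)$, where $a_j$
is a creation mode, or a monomial times $\Psi(a_j^{(k+1)}\bv)$, where it is not.
So \eqref{ind} applies to all the terms. Moreover,
\[
 \sum_{l\ge0}\Big|\binom jl\Big|\Lambda^{-l}\le(1-\Lambda^{-1})^{-|j|}
 \le e^{\delta|j|/2}.
\]
If the first factor crossed is some $\zeta_i^{\dd}$, then every term carries
$\zeta_i^{|\nu|}$, which contributes $e^{-\delta|\nu|}\le e^De^{-\delta|j|}$. If
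$0\le j\le\Delta_a-2$, then $1\le e^De^{-\delta|j|}$ anyway. In both situations,
since $k\le L$,
\begin{equation}\label{insert}
 \|\Psi^{[j]}\|_\Omega\le BL^{C}\Lambda^{s-1}e^{-\delta|j|/2},
\end{equation}
with $C$ independent of $C_3$.

Suppose that $\bw$ is obtained by applying $a_j$ to the last entry of $\bv$.
Then $\Psi(\bw)$ is a series $\Psi^{[j]}$ in which $a_j$ first crosses
$\zeta_k^{\dd}$. So \eqref{insert} gives \eqref{Bbound} if $C_3\ge C$.

Otherwise $\bw=a_{-m}^{(i)}\bv$ with $i\le k$ and $m\ge1$, and
$\sigma(\bw)\ge s+m$. By \eqref{assoc},
$\Psi(\bw)=\sum_j\binom{-j-1}{m-1}\Psi^{[j]}$. Here $a_j$ first crosses
$\zeta_{i-1}^{\dd}$ if $j<0$, and first crosses $\zeta_i^{\dd}$ if
$j\ge\Delta_a-1$. Thus \eqref{insert} holds for every $j$. Since
\[
 \sum_{j\in\Z}\Big|\binom{-j-1}{m-1}\Big|e^{-\delta|j|/2}
 \le2(1-e^{-\delta/2})^{-m}\le2(4/\delta)^m\le2\Lambda^m,
\]
we get $\|\Psi(\bw)\|_\Omega\le2BL^C\Lambda^{s+m-1}$. This gives \eqref{Bbound}
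if $C_3\ge C+1$.
\end{proof}

\begin{thm}\label{genus0}
There are constants $\mu\ge1$ and $C$ such that, for every chain of length $k$,
every $\delta\in(0,1]$, every reduced tuple $\bw$ and every
$L\ge\max(2,k,1/\delta,\sigma(\bw))$,
\[
 \|\Psi_{\bm}(\bw)\|\le\exp\big(\delta|\bm|+(2k/\delta)^{\mu}+CL\log L\big)
 \qquad(\bm\in\N^{k+1}).
\]
\end{thm}

\begin{proof}
Let $\beta_k\in[0,\infty]$ be the maximum of $\|\Psi(\be)\|_{\N^{k+1}}$ over all
chains of length $k$ and all basic tuples $\be=(e_1,\ldots,e_k,e)$. Put
$\beta_0=1$. We shall prove that
\begin{equation}\label{beta}
 \beta_k\le\exp\big((2k/\delta)^C\big)\beta_{k-1}.
\end{equation}
This gives $\beta_k\le\exp((2k/\delta)^{C+1})$, and the theorem follows from
Proposition \ref{reduction} with $B=\beta_k$ and $\Lambda=L^{C_3}$.

We first show that only small values of $m_{k-1}$ matter. By \eqref{comm} with
$v=\omega$ and $j=1$,
\[
 \dd\, I_k(e_k)=I_k\big((L(-1)+L(0))e_k\big)+I_k(e_k)L(0)-(H\circ I_k)(e_k).
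\]
Fix expressions for the finitely many vectors $(L(-1)+L(0))e_k$ and $L(0)e$ in
reduced words. Then $m_{k-1}\Psi_{\bm}(\be)$ is a combination of vectors
$\Psi_{\bm}(\bw)$, for chains of length $k$ and reduced tuples with
$\sigma(\bw)\le\sigma(\be)+C$. The absolute values of the coefficients have sum
at most $C$. Choose $L_0=Ck/\delta\ge2$ at least as large as all these sizes and
all $\sigma(\be)$, and put $\Lambda=L_0^{C_3}$.

Let $\Omega$ be a finite box. Let $B$ be the maximum of
$\Lambda^{-\sigma(\be)}e^{-\delta|\bm|}\|\Psi_{\bm}(\be)\|$ over all chains of
length $k$, all basic tuples and all $\bm\in\Omega$. At a point where the
maximum is attained, Proposition \ref{reduction} gives
$m_{k-1}B\le C\Lambda^CB$. So either $B=0$, or the maximum is attained at a
point with $m_{k-1}\le T$, where $T=(2k/\delta)^C$ does not depend on $\Omega$.
Letting $\Omega$ grow, we obtain
\begin{equation}\label{maxprinciple}
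 \beta_k\le\Lambda^{L_0}\sup\big\{e^{-\delta|\bm|}\|\Psi_{\bm}(\be)\|\ \big|\
 m_{k-1}\le T\big\},
\end{equation}
where the supremum also runs over chains and basic tuples.

For $k=1$ and $\delta=1$, this supremum involves only finitely many nonzero
vectors. Therefore
\begin{equation}\label{k1}
 \|\pi_mI(e')e\|\le C\exp(m)
\end{equation}
for all $m\in\N$, all $I\in\I$ and all basic pairs $(e',e)$. Together with
\eqref{maxprinciple}, this proves \eqref{beta} for $k=1$ and every $\delta$.

Now let $k\ge2$ and $m_{k-1}\le T$. The vector $\Psi_{\bm}(\be)$ is either zero
or the coefficient of index $(m_0,\ldots,m_{k-1})$ in the series
$\Psi(e_1,\ldots,e_{k-1},u)$ of the chain $I_1,\ldots,I_{k-1}$, where
$u=\pi_{m_{k-1}}I_k(e_k)e$. By \eqref{k1}, $u$ is a combination of reduced words
of level at most $T$, whose coefficients have absolute sum at most $C\exp(T)$.
The resulting tuples have size at most $L_1=(2k/\delta)^C$. Proposition
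\ref{reduction} for the shorter chain gives
\[
 e^{-\delta|\bm|}\|\Psi_{\bm}(\be)\|\le C\exp(T)\,L_1^{C_3L_1}\beta_{k-1}.
\]
Inserting this in \eqref{maxprinciple} proves \eqref{beta}.
\end{proof}

\subsection{Duality properties}\label{s-duality}

In this section we prove commutativity for intertwining operators whose
intermediate modules are only finitely generated. The method is that of
\cite{H1,HLZ}. For the case in which all modules are $C_1$-cofinite, see
\cite{Miy2,H4}.

Let $\Y_i$ have type $\binom{M_{i-1}}{W_i\,M_i}$, with inserted modules $W_i$
and intermediate modules $M_i$. For $u'$ in the contragredient $M_0'$ and
$\bw=(w_1,\ldots,w_n,u)$, put
\[
 g(u',\bw)=\langle u',\Y_1(w_1,x_1)\cdots\Y_n(w_n,x_n)u\rangle .
\]
By \eqref{zetaH}, \eqref{YI} and Theorem \ref{genus0}, this series converges
absolutely for $|x_1|>\cdots>|x_n|>0$. Put $x_{n+1}=0$. For every rational
function $f(t)$ whose finite poles are among $x_1,\ldots,x_{n+1}$, we have the
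Ward identity
\begin{equation}\label{ward}
 g(v(f)_\infty^*u',\bw)=\sum_{i=1}^{n+1}g(u',v(f)_{x_i}^{(i)}\bw),
\end{equation}
where $*$ denotes the transpose. For $f=t^j$ and $f=(t-x_i)^{-m}$, this follows
from \eqref{comm} and \eqref{assoc} by moving the modes to the two ends of the
product and summing binomial series. Partial fractions give the general case.

\begin{prop}\label{cont0}
The functions $g(u',\bw)$ can be continued analytically along every path on
which $x_1,\ldots,x_n$ are distinct and nonzero. The continuations satisfy
\eqref{ward} and $\partial_{x_i}g(u',\bw)=g(u',L(-1)^{(i)}\bw)$.
\end{prop}

\begin{proof}
For $a\in S$, let $f_{m,x}(t)$ be $(t-x)^{-m}$ minus the terms of degree at most
$\Delta_a-2$ in its Taylor series at $t=0$. To remove a creation mode $a_{-m}$
from $w_i$, apply \eqref{ward} with $v=a$ and $f=f_{m,x_i}$. To remove a
creation mode $a_j$ from $u$, use $f=t^j$. In each case $a(f)_\infty$ involves
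only modes that raise the level, so its transpose lowers the level of $u'$. The
mode being removed is the only creation mode on the right of \eqref{ward}. By
Lemma \ref{size}, all the other terms involve tuples of smaller size.

By induction, every $g(u',\bw)$ with $u'$ of level at most $N$ is a combination
of the finitely many functions $g(u'',\be)$, where $\be$ is basic and $u''$ runs
through a basis of the levels $\le N$. The coefficients lie in
$\C[x_i^{\pm1},(x_i-x_j)^{-1}]$. By the $L(-1)$-derivative property, these
finitely many functions satisfy a linear system $\partial_{x_i}g=A_ig$ with
entries in the same ring. This gives the continuation, and the identities
persist by analyticity.
\end{proof}

\begin{thm}[Commutativity]\label{commutativity}
Let $n=2$, and continue all the functions $g(u',\bw)$ along a fixed path into
the region $|x_2|>|x_1|>0$. There are a finitely generated module $K$ and
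logarithmic intertwining operators $\Y_3$, $\Y_4$ of types
$\binom{M_0}{W_2\,K}$, $\binom{K}{W_1\,M_2}$ such that the continuations are
$\langle u',\Y_3(w_2,x_2)\Y_4(w_1,x_1)u\rangle$.
\end{thm}

\begin{proof}
Identity \eqref{ward} for $v=\omega$ and $f=t$ determines how both sides behave
when $x_1$ and $x_2$ are rescaled together. So we may take $\log x_2=0$ and
$x_1=y$, with $0<|y|<1$.

\emph{Step 1: expansion at $y=0$.} Put $\tilde g=y^{\ell(w_1)+\ell(u)}g$ and
$\sO=\C[y,(1-y)^{-1}]$. We rewrite the reductions of the previous proof in terms
of $\tilde g$.

To remove a creation mode from $w_1$ or $u$, we use
$f=y^{\Delta_a-1}\varphi(t/y)$, where $\varphi=f_{m,1}$ or $\varphi=t^j$. At
$p=0$ and $p=y$, the coefficient of $(t-p)^l$ in $f$ is a constant times
$y^{\nu(a_l)}$, and this power is absorbed by the normalization. At $p=1$ and
$p=\infty$, the coefficients of $f$ lie in $y\sO$.

To remove a creation mode from $w_2$, we use $f_{m,1}$. It vanishes to order
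$\Delta_a-1$ at $0$. So at $p=0$ and $p=y$ its $l$-th coefficient lies in
$y^{\nu(a_l)}\sO$, and the relation for $\tilde g$ has coefficients in $\sO$.

Now apply reductions of the first kind to $L(-1)e_1$ until the first and last
entries are basic, and then reduce the terms that carry a factor $y$. It follows
that the basic functions satisfy
\begin{equation}\label{fuchs}
 y\partial_y\tilde g=(R+yA(y))\tilde g .
\end{equation}
Here $A$ has entries in $\sO$, and $R$ is a constant matrix that acts only on
the indices $(e_1,e)$ and does not depend on the bound $N$ for the level of
$u'$. By the Frobenius method, every $\tilde g(u',\bw)$ is a convergent series
in the monomials $y^s(\log y)^i$, where $s\in\operatorname{spec}R+\N$ and $i$ is
less than the number of pairs $(e_1,e)$. These restrictions do not depend on
$u'$ or $\bw$.

\emph{Step 2: the space $K$.} The expansions of $g$ define series
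$\Y_4(w_1,y)u$ with coefficients in $(M_0'\otimes W_2)^*$. Let $K$ be the span
of all these coefficients, and define $I_3(w_2):K\to\overline{M_0}$ by
$\langle u',I_3(w_2)\lambda\rangle=\lambda(u'\otimes w_2)$. For $v\in V$ put
\[
 (v_j\lambda)(u'\otimes w_2)
 =\lambda(v_j^*u'\otimes w_2)-\lambda(u'\otimes v(t^j)_1w_2).
\]
These operators satisfy $\one_j=\delta_{j,-1}$. They satisfy the commutator
formula for modes, because the operators $v_j$ on $M_0$ and $v(t^j)_1$ on $W_2$
both do.

Expand \eqref{ward} in powers of $y$. For $f=t^j(t-y)^p$, the terms at $1$ and
$\infty$ combine into $v(f)_\infty\Y_4(w_1,y)u$, and we get the Jacobi identity
for $\Y_4$. In particular $K$ is stable under the $v_j$. The case $v=\omega$,
$f=t$ shows that, for homogeneous $w_1$ and $u$, the coefficient of
$y^s(\log y)^i$ in $\Y_4(w_1,y)u$ is a generalized eigenvector of $L(0)$ with
eigenvalue $s+\wt w_1+\wt u$. So $K$ is graded by weights, and $v_j$ has the
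usual weight. By Step 1, the weights lie in finitely many sets $h+\N$. Hence
$v_j\lambda=0$ for $\lambda\in K$ and large $j$. For $f=t^j(t-1)^p$, the terms
of \eqref{ward} at $0$ and $y$ combine into $v(f)_0\Y_4(w_1,y)u$, and we get
\eqref{jacobi} for $I_3$.

\emph{Step 3: the Jacobi identity on $K$.} Put $Y_K(v,t)=\sum v_jt^{-j-1}$. Let
$v,v'\in V$, and choose $r\ge0$ with $v_lv'=0$ for $l\ge r$. Given the
commutator formula, the Jacobi identity is equivalent to
\begin{equation}\label{weakassoc}
 \big((t_1-t_2)^rY_K(v,t_1)Y_K(v',t_2)\lambda\big)\big|_{t_1=t_2+t_0}
 =t_0^rY_K(Y(v,t_0)v',t_2)\lambda .
\end{equation}
By \eqref{jacobi} for $I_3$, for each $v''\in V$ and all large $p$,
\[
 (t-1)^pI_3(w_2)Y_K(v'',t)=(t-1)^pY(v'',t)I_3(w_2).
\]
Apply $\langle u',I_3(w_2)\,\cdot\,\rangle$ to \eqref{weakassoc}, work modulo a
fixed power of $t_0$, and multiply by $(t_2+t_0-1)^p(t_2-1)^p$ with $p$ large.
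We can then move $I_3(w_2)$ to the right on both sides. The resulting identity
follows from \eqref{weakassoc} for the module $M_0$, applied to each homogeneous
component of $I_3(w_2)\lambda$. The multiplier is invertible in
$\C((t_2))[[t_0]]$, and the functionals used separate the points of $K$. This
proves \eqref{weakassoc}.

\emph{Step 4: finiteness.} Let $K_+$ be the sum of the spaces $a_jK$ with
$a\in S$ and $\nu(a_j)\ge1$. In the reductions of the first kind in Step 1, the
terms at $1$ and $\infty$ together have coefficients in $K_+$. So, modulo $K_+$,
each series $y^{\ell(w_1)+\ell(u)}\Y_4(w_1,y)u$ is a constant combination of the
basic ones, and these satisfy \eqref{fuchs} with $A=0$. Hence $K/K_+$ is finite
dimensional. By induction on the weight, $K$ is spanned by products of such
modes $a_j$ applied to finitely many homogeneous vectors. Thus $K$ is finitely
generated and grading restricted. We let $\Y_3$ be the intertwining operator
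corresponding to $I_3$.
\end{proof}

\section{Genus-one correlation functions}

\subsection{Convergence of formal $q$-traces}\label{s-conv}

In this section we prove Theorem \ref{main}(i). Let $I_1,\ldots,I_n$ be a chain
with $M_n=M_0$, and let $w_i\in W_i$. For $\bm=(m_0,\ldots,m_{n-1})\in\N^n$
consider the operator
\[
 X_{\bm}=\pi_{m_0}I_1(w_1)\pi_{m_1}I_2(w_2)\cdots\pi_{m_{n-1}}I_n(w_n)
 \big|_{M_0(m_0)} .
\]
From now on constants may also depend on $n$ and on the $w_i$.

\begin{thm}\label{spectral}
There are constants $\theta<1$ and $C$ such that, for all $\bm$, every
eigenvalue of $X_{\bm}$ has absolute value at most $\exp(C(1+|\bm|^\theta))$,
and
\begin{equation}\label{tracebound}
 |\tr X_{\bm}|\le\exp\big(C(1+|\bm|^\theta)\big).
\end{equation}
\end{thm}

\begin{proof}
We may assume that $N=|\bm|\ge2$. With $\mu$ as in Theorem \ref{genus0}, put
\[
 p=\lceil N^{1/2\mu}\rceil,\qquad k=pn,\qquad\delta=1/p .
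\]
Let $u$ be a reduced word of level $m_0$ in $M_0$. Then $X_{\bm}^pu$ is a
coefficient of the series \eqref{Psi} for the chain $I_1,\ldots,I_n$ repeated
$p$ times. The entries of its index have sum $pN+m_0\le2pN$. Expanding each
$w_i$ in reduced words gives reduced tuples of size at most $C(p+N)\le CN$,
whose coefficients have absolute sum at most $C^p$. Also
$(2k/\delta)^\mu=(2np^2)^\mu\le CN$. Theorem \ref{genus0} with $L=CN$ gives
\[
 \|X_{\bm}^pu\|\le C^p\exp\big(2N+CN+CN\log(CN)\big)\le\exp(C'N\log N).
\]
By the definition of the norm, the operator norm of $X_{\bm}^p$ has the same
bound. So every eigenvalue of $X_{\bm}$ has absolute value at most
$\exp(C'N^{1-1/2\mu}\log N)$. Choose $\theta$ with $1-1/2\mu<\theta<1$. Since
$\theta>1/2$, the bound on the trace follows from Lemma \ref{dimension}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Put $\zeta_0=q_{\tau+z_1-z_n}$ and $\zeta_i=q_{z_{i+1}-z_i}$ for $1\le i<n$.
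Then $\Dn$ is the set on which all $|\zeta_i|<1$. By \eqref{YI},
\begin{equation}\label{Fzeta}
 F=q_\tau^{-c/24}\tr_{M_0}\zeta_0^{L(0)}I_1(\U(1)w_1)\zeta_1^{L(0)}\cdots
 \zeta_{n-1}^{L(0)}I_n(\U(1)w_n).
\end{equation}
By \eqref{zetaH}, this is a finite combination, with coefficients entire in
$(z,\tau)$, of power series $\sum_{\bm}(\tr X_{\bm})\zeta^{\bm}$ formed from
maps $H^{j_i}\circ I_i$. By \eqref{tracebound}, each of them converges
absolutely and locally uniformly on the unit polydisc.
\end{proof}

\subsection{Analytic extension and genus-one commutativity}\label{s-ext}

In this section we prove Theorem \ref{main}(ii). We need the following special
case of a theorem of Domar \cite{Do}, and we recall his argument.

\begin{lemma}\label{domar}
Let $U\subset\C^r$ be open, let $Z$ be a finite union of real hyperplanes, and
let $A,p>0$. Let $f_\alpha$ be holomorphic functions on $U$ with
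$|f_\alpha|\le\epsilon_\alpha\exp(A\dist(\cdot,Z)^{-p})$ outside $Z$, where
$\epsilon_\alpha>0$ and $\sum\epsilon_\alpha<\infty$. Then $\sum f_\alpha$
converges absolutely and locally uniformly on $U$.
\end{lemma}

\begin{proof}
The function $h=\log^+|f_\alpha/\epsilon_\alpha|$ is subharmonic. For $t>0$, we
have $h\le t/2$ outside the neighbourhood of $Z$ of radius
$\rho_t=(2A/t)^{1/p}$. Choose $R$, depending only on $r$ and $Z$, so that this
neighbourhood fills at most $1/8$ of any ball of radius $R\rho_t$. Suppose that
$h(x)\ge t$ and that the closed ball of this radius about $x$ lies in $U$. Then
$h\ge2t$ somewhere in the ball, since otherwise the mean of $h$ over it would be
at most $3t/4$.

Given a compact set $Q\subset U$, choose $t$ with
$R\sum_{j\ge0}\rho_{2^jt}<\dist(Q,\partial U)$. If $h\ge t$ at a point of $Q$,
iteration would make $h$ unbounded on a compact subset of $U$. So
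$|f_\alpha|\le e^t\epsilon_\alpha$ on $Q$ for every $\alpha$.
\end{proof}

Fix $W_1,\ldots,W_n$ and $w_1,\ldots,w_n$. Call a point of $\Xn$ \emph{generic}
if the $\Im z_i$ are distinct modulo $\Im\tau$. A generic point can be moved
into $\Dn$ by permuting the $z_i$ and adding integer multiples of $\tau$ to
them. A germ at the point is \emph{of trace type} if, in these new coordinates,
it is a series \eqref{F} with the correspondingly permuted insertions and with
finitely generated intermediate modules. Two choices of new coordinates differ
by a power of the map $(z_1,\ldots,z_n)\mapsto(z_2,\ldots,z_n,z_1+\tau)$, which
permutes the $\zeta_i$ cyclically. By \eqref{Fzeta} and the cyclic property of
the trace, the notion does not depend on the choice.

\begin{thm}[Genus-one commutativity]\label{local}
Every point of $\Xn$ has a connected neighbourhood $U$ with the following
property. Each germ of trace type at a generic point of $U$ extends
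holomorphically to $U$, and the extension is of trace type at all generic points
of $U$.
\end{thm}

\begin{proof}
After adding multiples of $\tau$ to the $z_i$, we may assume that
$0\le\Im z_i<\Im\tau$ at the given point. Take a ball $U\subset\Xn$ about it on
which $\Im\tau-\max_{i,j}\Im(z_i-z_j)$ has a positive lower bound. The
nongeneric points of $U$ are those on the union $Z$ of the hyperplanes
$\Im z_i=\Im z_j$. These cut $U$ into finitely many convex chambers.

On a chamber, number the points by increasing imaginary part and write
$|\zeta_i|=e^{-2\pi y_i}$. Then $y_0$ has a positive lower bound, and
$y_i\ge\dist(\cdot,Z)$ for $i\ge1$. By \eqref{tracebound}, the term of index
$\bm$ in any series \eqref{Fzeta} is bounded on the chamber by
\begin{equation}\label{termbound}
 C\prod_{i=0}^{n-1}\exp(Cm_i^\theta-2\pi y_im_i).
\end{equation}
For $y>0$ in a bounded set and $p=\theta/(1-\theta)$, we have
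\begin{equation}\label{sumbound}
 \sum_{m\ge0}\exp(Cm^\theta-2\pi ym)\le\exp(Ay^{-p})
\end{equation}
for some $A$, because $Cm^\theta-\pi ym\le C'y^{-p}$.

The given germ is represented on its chamber by a series $F=\sum_mf_m$, where
$f_m$ is the trace over $M_0(m)$. Each $f_m$ is a finite combination, with
entire coefficients, of genus-zero functions. By Proposition \ref{cont0}, it
extends holomorphically to $U$. We claim that on each chamber there is a product
of intertwining operators, in the order of that chamber, whose trace over
$M_0(m)$ is $f_m$ for every $m$.

It suffices to pass from a chamber where this holds to an adjacent one, across a
wall $\Im z_i=\Im z_{i+1}$. Take a small ball $U'\subset U$ about a point of the
wall, on which the $y_j$ with $j\ne i$ have positive lower bounds. Sum
\eqref{Fzeta} over $m_i$ only, and call the results $t_\alpha$, where
$\alpha=(m_j)_{j\ne i}$. Each $t_\alpha$ is a finite combination, with entire
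coefficients, of matrix coefficients of $\Y_i\Y_{i+1}$. So it extends to $U'$.
Replace $\Y_i\Y_{i+1}$ by the product in the opposite order given by Theorem
\ref{commutativity}. On the other side of the wall, $t_\alpha$ is the
corresponding partial sum for this new product. By \eqref{termbound} and
\eqref{sumbound}, applied on both sides of the wall, the $t_\alpha$ satisfy the
hypothesis of Lemma \ref{domar} on $U'$. Hence the sum of the $t_\alpha$ with
$m_0=m$ is holomorphic on $U'$. It equals $f_m$ on one side of the wall, and
therefore on both. The claim follows by the identity theorem.

By the claim, \eqref{termbound} and \eqref{sumbound}, we have
$|f_m|\le Ce^{-\epsilon m}\exp(A\dist(\cdot,Z)^{-p})$ on every chamber, for some
$C,\epsilon,A,p>0$. By Lemma \ref{domar}, $\sum_mf_m$ is holomorphic on $U$. By
the claim, it is of trace type on each chamber.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
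Cover the path by finitely many neighbourhoods as in Theorem \ref{local}. The
generic points are dense, so the theorem can be applied to these neighbourhoods
one after another.
\end{proof}

\subsection{Differential equations and modular invariance}\label{s-mod}

In this section we describe the equations satisfied by $q$-traces and
pseudotraces. The arguments are those of \cite{H2,F}, combined with the
finiteness condition of \cite{HLi}.

Let $P$ be a finite-dimensional associative algebra and $\phi$ a symmetric
linear function on $P$. If $\{m_i\},\{\alpha_i\}$ is a projective basis of a
finitely generated projective right $P$-module, the \emph{pseudotrace} of a
$P$-endomorphism $X$ is $\phi(\sum_i\alpha_i(Xm_i))$. In the setting of Theorem
\ref{main}, suppose that $P$ acts on $M_0$ on the right by module endomorphisms,
that $M_0$ is projective over $P$, and that the product of the $\Y_i$ commutes
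with $P$. Taking pseudotraces on the weight spaces in \eqref{F} gives a series
$F^\phi$ in $q=q_\tau$ and $\log q$. Its coefficients are holomorphic for
$\Im z_1<\cdots<\Im z_n$. Ordinary traces are the case $P=\C$.

Let $\wp_1(u;\tau)$ be the Weierstrass zeta function, let
$\wp_{m+1}=(-\partial_u)^m\wp_1/m!$, and let $G_{2k}(\tau)$ be the Eisenstein
series, normalized so that $G_2=\pi^2/3+O(q)$. Put
$\mathbf W=W_1\otimes\cdots\otimes W_n$, with $L(0)=\sum_iL(0)^{(i)}$. A linear
map $\Phi$ from $\mathbf W$ to holomorphic functions on an open subset of $\Xn$
is called a \emph{solution} if, for all $v\in V$ and $w\in\mathbf W$, there is a
function $\kappa(v,w)$ of $(z,\tau)$ such that, for every $j$,
\begin{gather}
 \sum_i\Phi(v_0^{(i)}w)=0,\qquad
 \partial_{z_j}\Phi(w)=\Phi(L(-1)^{(j)}w),\label{S1}\\
 \Phi(Y(v,y)^{(j)}w)=\kappa(v,w)+\sum_i\sum_{m\ge0}
 \wp_{m+1}(y+z_j-z_i;\tau)\,\Phi(v_m^{(i)}w),\label{S2}\\
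 \kappa(\omega,w)=2\pi\ii\,\partial_\tau\Phi(w)
 +G_2(\tau)\Big(\sum_iz_i\partial_{z_i}\Phi(w)+\Phi(L(0)w)\Big).\label{S3}
\end{gather}
Here \eqref{S2} is an identity of Laurent series in $y$. For
$\gamma=(\gamma_{ij})\in SL_2(\Z)$, put $J=\gamma_{21}\tau+\gamma_{22}$, choose
a branch of $\log J$, and define
$\Phi^\gamma(w;z,\tau)=\Phi(J^{-L(0)}w;z/J,\gamma\tau)$.

\begin{thm}\label{modular}
(i) Every branch of a function in Theorem \ref{main} is a solution. If $\Phi$ is
a solution, so is $\Phi^\gamma$.

(ii) Suppose that the vectors
\begin{equation}\label{poisson}
 v_{-2}^{(i)}w,\qquad v_{-1}^{(i)}w-v_{-1}^{(j)}w,\qquad\sum_iv_0^{(i)}w
\end{equation}
span a subspace of finite codimension in $\mathbf W$. Then the germs of
solutions at a point form a finite-dimensional space, and they can be continued
along every path in $\Xn$. Every pseudotrace $F^\phi$ converges, as a series in
$q$, locally uniformly on $\Dn$ to a solution.
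\end{thm}

\begin{proof}
We first check that $F^\phi$ satisfies \eqref{S1}--\eqref{S3} as a series in
$q$. Let $G(t)$ and $T$ be obtained from $F^\phi(w)$ by inserting
$Y(\U(q_t)v,q_t)$ and its zero mode, respectively, in front of the product. The
formal identities of \cite[Section 1.5]{F}, which use no finiteness condition on
$V$, give \eqref{S1} and
\[
 G(t)=T+\sum_i\sum_{m\ge0}\frac{(-\partial_t)^m}{m!}
 \big(\wp_1(t-z_i)-G_2\cdot(t-z_i)-\pi\ii\big)\,F^\phi(v_m^{(i)}w).
\]
By \eqref{ward}, each $q$-coefficient of $G$ is a rational function of $q_t$,
whose expansion at $q_{z_j}$ is obtained by letting the vertex operator act on
the $j$-th insertion. We also have
$\U(x)Y(v,y)=Y(\U(xq_y)v,x(q_y-1))\U(x)$ by \cite{H2}. So the Laurent expansion
of $G(z_j+y)$ is $F^\phi(Y(v,y)^{(j)}w)$. This gives \eqref{S2}, with
\[
 \kappa(v,w)=T+G_2\sum_i\big(z_iF^\phi(v_0^{(i)}w)+F^\phi(v_1^{(i)}w)\big).
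\]
Since $\U(1)\omega=(2\pi\ii)^2(\omega-\frac c{24}\one)$, we have
$T=2\pi\ii\,\partial_\tau F^\phi(w)$ for $v=\omega$, which gives \eqref{S3}.

(i) For ordinary traces the series converge by Theorem \ref{main}, and the
identities persist under continuation. For homogeneous $v$ we have
$J^{-L(0)}v_m=J^{m+1-\wt v}v_mJ^{-L(0)}$, and
$\wp_m(u/J;\gamma\tau)=J^m\wp_m(u;\tau)$. So $\Phi^\gamma$ satisfies \eqref{S1}
and \eqref{S2}, with $\kappa(v,w)$ replaced by $J^{-\wt v}\kappa(v,J^{-L(0)}w)$
evaluated at $(z/J,\gamma\tau)$. Equation \eqref{S3} follows from the chain rule
and $G_2(\gamma\tau)=J^2G_2(\tau)-2\pi\ii\gamma_{21}J$.

(ii) Choose homogeneous vectors $e_1,\ldots,e_r$ that span $\mathbf W$ modulo
the vectors \eqref{poisson}. By \eqref{S1} and the coefficients of $y^1$ and
$y^0$ in \eqref{S2}, the value of $\Phi$ on a homogeneous vector \eqref{poisson}
is a combination of its values on vectors of lower level. By induction, every
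$\Phi(w)$ and every $\kappa(v,w)$ is a combination of
$\Phi(e_1),\ldots,\Phi(e_r)$. The coefficients are polynomials in the $G_{2k}$
and the $\wp_m(z_i-z_j)$, and do not depend on $\Phi$. So the $\Phi(e_l)$
satisfy a first-order linear system in $z_1,\ldots,z_n,\tau$ with coefficients
holomorphic on $\Xn$. This proves the assertions about germs.

The series $F^\phi(e_l)$ satisfy the same system formally. For
$\Im z_1<\cdots<\Im z_n$, the matrix of $q\partial_q$ is holomorphic in $q$ on
the disc $|q|<|q_{z_n-z_1}|$. At a singularity of the first kind, a formal
solution converges on any such disc. The convergence is locally uniform in $z$,
since the matrix and each coefficient of the series are holomorphic in $z$.
\end{proof}

\begin{rema}
The hypothesis of (ii) holds if $V$ is quasi-lisse, and in particular if $V$ is
$C_2$-cofinite, as observed in \cite{HLi}. Indeed, let $R=V/C_2(V)$, and let $Q$
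be the tensor product over $R$ of the $W_i/C_2(W_i)$. The quotient in (ii) is
$Q/\{R,Q\}$. By \cite{ES}, this space is finite dimensional for every finitely
generated Poisson module $Q$, provided that $\operatorname{Spec}R$ has finitely
many symplectic leaves.
\end{rema}

\begin{rema}
In the generality of Theorem \ref{main}, the span of the pseudotraces is not
modular invariant, in contrast with \cite{H3}. The character of the rank one
Heisenberg algebra is $1/\eta(\tau)$. Its transform
$(-\ii\tau)^{-1/2}/\eta(\tau)$ is not a finite sum of power series in $q$
multiplied by functions $\tau^jq^h$.
\end{rema}

\subsection{Pseudotraces}\label{s-pseudo}

In this section we consider pseudotraces without the hypothesis of Theorem
\ref{modular}(ii). We begin with those obtained by differentiating a family of
traces.

Let $U$ be a neighbourhood of $0$ in $\C^r$, and let the $W_i$ be
$C_1$-cofinite. For $s\in U$, let $M_i^s$ be module structures on fixed spaces
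$M_i$ graded by level, with $M_0^s=M_n^s$. Let $I_i^s$ be intertwining maps of
type $\binom{M_{i-1}^s}{W_i\,M_i^s}$. Assume that all matrix coefficients of the
$v_j$ and of the $I_i^s(w)$ are holomorphic on $U$, and that every $M_i^s$ is
generated by its levels $\le b$, for one $b$. Let $P$ be the quotient of
$\C[s_1,\ldots,s_r]$ by an ideal containing a power of $(s_1,\ldots,s_r)$.
Taylor expansion at $s=0$ makes the $M_i\otimes P$ into modules that are free
over $P$, and gives intertwining maps among them that commute with $P$.

\begin{prop}\label{families}
For these modules and every linear function $\phi$ on $P$, the series $F^\phi$
converges absolutely and locally uniformly on $\Dn$.
\end{prop}

\begin{proof}
Take for $\I$ the maps $H^j\circ I_i^s$ with $0\le j<|E|$, where $E$ is the
basis chosen in $M_{i-1}$. The constants in Sections \ref{s-words} and
\ref{s-products} depend on $s$ only through upper bounds for finitely many
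quantities. These are the matrix entries of $L(0)$ and of the non-creation modes
on the span of $E$, the coefficients of the characteristic polynomial of $H$ on
that span, and the finitely many norms used to obtain \eqref{k1}. The first two
are continuous in $s$. The norms are bounded near $s=0$, since a basis of
$M_i(m)$ consisting of reduced words at $s=0$ remains a basis nearby. So
\eqref{tracebound} holds uniformly on a polydisc about $0$.

The coefficients of the power series that make up $F^\phi$ are obtained by
applying $\phi$ to the Taylor expansions of the functions $\tr X_{\bm}^s$. By
Cauchy's inequalities they also satisfy a bound \eqref{tracebound}.
\end{proof}

For the counterexamples we use three known facts.
\begin{enumerate}
\item[(a)] If $X$ is an ordinary module with positive integral weights for a
vertex operator algebra $A$, then $A\oplus X$ is a vertex operator algebra in
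which all products of two elements of $X$ vanish \cite{Li1}.
\item[(b)] Let $A$ have positive energy, and let $A_+$ be the sum of its
positive weight spaces. Let $C(A)$ be the span of $L(-1)A$ and the vectors
$u_{-1}v$ with $u,v\in A_+$. Homogeneous vectors that span $A_+/C(A)$ strongly
generate $A$ \cite{KL}.
\item[(c)] Let $M(c,h)$ denote a Virasoro Verma module. If $M(c,h_3)$ is
irreducible, there is an intertwining operator of type
$\binom{M(c,h_3)}{M(c,h_1)\,M(c,h_2)}$, for the universal Virasoro vertex
operator algebra, whose matrix coefficient between lowest weight vectors is
$x^{h_3-h_1-h_2}$ \cite{Li2}.
\end{enumerate}

\begin{thm}\label{counter}
Let $P=\C[\varepsilon]/(\varepsilon^2)$, with $\phi(1)=0$ and
$\phi(\varepsilon)=1$. There are a finitely strongly generated vertex operator
algebra $V$ of positive energy and a primary vector $\alpha\in V_{(1)}$ with the
following property. For every sequence $t_2,t_3,\ldots$ of complex numbers there
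is a $C_1$-cofinite module $M$, on which $P$ acts freely by module
endomorphisms, such that
\[
 \tr^\phi_M\alpha_0\,q^{L(0)}=\prod_{j\ge1}(1-q^j)^{-2}\sum_{k\ge2}t_kq^k .
\]
In particular, for $t_k=k!$ the one-point pseudotrace of $\alpha$ diverges for
every $q\ne0$.
\end{thm}

\begin{proof}
Let $\mathcal F$ be the rank one Heisenberg algebra, with generator $\alpha$.
Let $\mathcal F_t=\mathcal F\otimes P$ be the $\mathcal F$-module on which
$\alpha_0$ acts as $t\varepsilon$. It is an ordinary module with weights in
$\N$, since $\alpha_0^2=0$. Let $A$ be the tensor product of the Virasoro
algebra of central charge $2$, with modes $L'(j)$, and $\mathcal F$. The Verma
modules $M(2,k)$ with $k\ge1$ are irreducible. Consider the $A$-modules
\[
 X=M(2,1)\otimes\mathcal F_1,\qquad Z=M(2,1)\otimes\mathcal F,\qquad
 N_k=M(2,k)\otimes\mathcal F_1,\qquad N=\bigoplus_{k\ge2}N_k .
\]
Tensor the operator in (c) with the operator of type
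$\binom{\mathcal F_1}{\mathcal F_1\,\mathcal F}$ obtained from the module
structure by skew-symmetry. This gives an intertwining operator of type
$\binom{N_k}{X\,Z}$ with integral powers of $x$. The sum over $k$ is an
intertwining operator $\Y$ of type $\binom{N}{X\,Z}$, because each weight occurs
in only finitely many $N_k$. Let $X$ act on $Z$ by $\Y$ and on $N$ by zero. Then
$Z\oplus N$ is a module for the algebra $A\oplus X$ of (a). A second application
of (a) gives a vertex operator algebra
\[
 V=A\oplus X\oplus Z\oplus N
\]
of positive energy, in which $X$, $Z$ and $N$ annihilate $N$.

We check that $V$ is finitely strongly generated. The operators $\alpha_{-j}$
with $j\ge1$, the operators $L'(-j)$ with $j\ge2$, and
$L'(-1)=L(-1)-\sum_{j\ge0}\alpha_{-j-1}\alpha_j$ all map $X\oplus Z\oplus N$
into $C(V)$. So $V_+/C(V)$ is spanned by the two generators of $A$ and the
lowest weight spaces of $X$, $Z$ and the $N_k$. Let $\xi\in X$ and
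$0\neq\xi'\in Z$ be lowest weight vectors. For $k\ge2$, the vector
$\xi_{1-k}\xi'$ lies in $C(V)$ and has weight $k$. Its components in the $N_j$
with $j<k$ lie in $C(V)$. As $\xi$ varies, its component in $N_k$ runs through
the lowest weight space of $N_k$. Hence $N\subset C(V)$, and (b) applies.

The map $P\otimes P\to P$ sending $f(\varepsilon)\otimes p$ to
$f(t_k\varepsilon)p$ induces a surjection
$N_k\otimes P\to M(2,k)\otimes\mathcal F_{t_k}$. It commutes with $A$ and with
the second factor $P$. Its kernel is a $V$-submodule of $V\otimes P$, because
$X$, $Z$ and $N$ annihilate $N$. Dividing by all these kernels gives
\[
 M=\big((A\oplus X\oplus Z)\otimes P\big)\oplus
 \bigoplus_{k\ge2}M(2,k)\otimes\mathcal F_{t_k}.
\]
This module is free over $P$. It is $C_1$-cofinite because it is a quotient of
$V\oplus V$. The first summand contributes nothing to the pseudotrace of
$\alpha_0$, since $\phi(1)=0$. On the summand of index $k$, the operator
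$\alpha_0$ is multiplication by $t_k\varepsilon$, and it contributes
$t_kq^k\prod_j(1-q^j)^{-2}$.
\end{proof}

\subsection{Necessity of the hypotheses}\label{s-sharp}

In this section we show that Theorem \ref{main}(i) fails, already for $n=1$, if
any one of its three finiteness hypotheses is removed.

\begin{exam}
Let $A$ be the rank two Heisenberg algebra, with orthonormal generators $\alpha$
and $\beta$. For $k\ge1$, let $X_k$ be the Fock module on which $\alpha_0=k!$
and $\beta_0=(2k-k!^2)^{1/2}$. Its lowest weight is $k$. The graded dimension of
$X=\bigoplus_kX_k$ converges for $|q|<1$, but
\[
 \tr_X\alpha_0q^{L(0)}=\prod_{j\ge1}(1-q^j)^{-2}\sum_{k\ge1}k!\,q^k
\]
diverges. So finite generation of the $M_i$ is needed. The algebra
$V=A\oplus X$ is $C_1$-cofinite as a module over itself, and the trace of
$\alpha_0$ over $V$ is the same series. So finite strong generation of $V$ is
needed too.
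\end{exam}

\begin{exam}
Let $V$ be the Virasoro algebra with $c=13-6t-6/t$, where $t>0$ is
transcendental. The module $M(c,h)$ is irreducible unless $h$ is one of the
numbers
\[
 h_{r,s}=\frac{(rt-s)^2-(t-1)^2}{4t}\qquad(r,s\ge1).
\]
For other $h$, take $M_0=M(c,h)$ and $W_1=M(c,h')$. The module $W_1$ is finitely
generated but not $C_1$-cofinite. Insert its lowest weight vector in the
operator of (c), and let $F_N(h)$ be the trace of the zero mode on level $N$.
This is a rational function of $h$. By the residue formula of \cite{HJS}, the
residue of $F_{rs}$ at $h_{r,s}$ is a nonzero polynomial in $h'$. Choose $h'$ so
that none of these countably many polynomials vanishes.

For each $N_0$, the numbers $h_{r,s}$ with $rs\ge N_0$ are dense in
$(0,\infty)$. So the set of $h>0$ such that $|F_N(h)|>N!$ for some $N\ge N_0$
contains a dense open set. By Baire's theorem there is an $h$, different from
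all the $h_{r,s}$, for which $\sum_NF_N(h)q^N$ has radius of convergence zero.
Related small denominator phenomena are studied in \cite{LF}.
\end{exam}

\end{document}
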